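\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sM}{{\mathcal M}}
\newcommand{\Zb}{{\mathbb Z}}

\numberwithin{equation}{section}

\begin{document}

\title{Small boundaries in products via coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr and Li proved that an action of a countable group on a compact metrizable space
has the small boundary property and no finite orbits precisely when its product with
every other such action has the small boundary property. We give a short elementary
proof. In place of their small boundary Urysohn lemma we use an injective
semicontinuous function defined by a single series. This produces explicit open sets
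in the product whose boundaries, up to a null set coming from the first factor, meet
each orbit of the first group at most once.
\end{abstract}

\maketitle

\section{Introduction}

The small boundary property (SBP) is a dynamical form of zero-dimensionality in which
the boundaries of basic open sets, instead of being empty, are null for all invariant
Borel probability measures. It arose in the study of factors with small entropy
\cite{ShuWei91,Lin95} and became central to the theory of mean dimension
\cite{Lin99,LinWei00}. For free actions of amenable groups it is equivalent to almost
finiteness in measure \cite{KerSza20}, which links it to regularity properties of
C$^*$-crossed products. Such properties typically pass from a single factor to a
tensor product, and so one expects the SBP to pass from an action
$G\curvearrowright X$ to its product $G\times H\curvearrowright X\times Y$ with
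another action $H\curvearrowright Y$.

For free actions of countably infinite amenable groups this was confirmed by the work
of Kopsacheilis, Liao, Tikuisis, and Vaccaro \cite{KopLiaTikVac24} and, independently,
of Elliott and Niu \cite{EllNiu24}. Both derive the SBP from a relative version of
uniform property $\Gamma$. The first paper does so through complemented partitions of
unity, and the second through approximate divisibility and a Baire category argument
going back to \cite{Lin99}. Kerr and Li \cite{KerLi24} then removed amenability and
freeness and obtained the following characterization.

\begin{theoremi}[Kerr--Li]\label{T-main}
For a continuous action $G\curvearrowright X$, with $G$ a countable group and $X$ a
compact metrizable space, the following two conditions are equivalent:
\begin{enumerate}
\item $G\curvearrowright X$ has the SBP and all of its orbits are infinite,
\item $G\times H\curvearrowright X\times Y$ has the SBP whenever $H$ is a countable
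group acting continuously on a compact metrizable space $Y$.
\end{enumerate}
In particular, a minimal action with the SBP on an infinite space satisfies (2).
\end{theoremi}

In \cite{KerLi24} the last assertion is phrased for minimal actions of infinite
groups. There it has to be understood that $X$ is infinite, as the equivalence itself
rules out examples like the action of $\Zb$ on a point.

The proof of (1)$\Rightarrow$(2) in \cite{KerLi24} uses open sets whose slice over
each $x\in X$ is a ball in $Y$ with radius depending on $x$. The radius is a
continuous function whose level sets are null for all invariant measures. It is
supplied by a Urysohn-type lemma \cite[Proposition~2.6]{KerLi24}, which is proved by a
recursive construction relying on the compactness of the space of invariant measures
and accounts for most of the work. The boundaries are then shown to be null by
combining the ergodic decomposition, the fact that ergodic measures for the product
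action are product measures, and Fubini's theorem. The converse appeals to the mean
dimension of the shift on $[0,1]^\Zb$.

We keep Kerr and Li's idea of balls with varying radius. Our observation is that the
radius need not be continuous. Lower semicontinuity is enough to make the set open,
and discontinuities do no harm if they are confined to a set that is null for all
invariant measures. With this freedom the radius can be written down explicitly, and
it can moreover be made \emph{injective}, which is in general impossible for a
continuous function. Injectivity in turn eliminates the ergodic theory: the union of
the corresponding spheres meets each $G$-orbit at most once, and so it is null by a
counting argument. For the converse we slice over a finite orbit as in
\cite[Lemma~3.2]{KerLi24}, but use the trivial action on an interval, so that mean
dimension is not needed. The resulting proof uses only basic topology and measure
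theory. It bypasses the Urysohn-type lemma and does not reprove it.

The radius function is constructed in Section~\ref{S-coding}, and
Theorem~\ref{T-main} is proved in Section~\ref{S-proof}. The two lemmas involved rest
on familiar ideas. Coding points by their membership in sets with small boundary is
the usual way of building zero-dimensional extensions of actions with the SBP (see
\cite[Theorem~5.5]{KerSza20}), and Lemma~\ref{L-coding} reads such a code as a ternary
expansion. Lemma~\ref{L-transversal} is a standard fact from the theory of countable
Borel equivalence relations (see \cite{KecMil04} for background), whose short proof we
include.

\section{A small boundary coding lemma}\label{S-coding}

From now on groups are countable, actions are continuous, and the spaces acted upon
are nonempty, compact, and metrizable. Given an action $G\curvearrowright X$, the set
of invariant Borel probability measures is denoted by $\sM_G(X)$. It may be empty.

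\begin{definition}
A Borel set $A\subseteq X$ is {\it small} if $\mu(A)=0$ for all $\mu\in\sM_G(X)$. The
action has the {\it SBP} if the open sets with small boundary form a basis for the
topology of $X$.
\end{definition}

\begin{lemma}\label{L-coding}
Suppose that $G\curvearrowright X$ has the SBP. Then there are a small set
$N\subseteq X$ and an injective lower semicontinuous function $f:X\to(0,1)$ which is
continuous at every point of $X\setminus N$.
\end{lemma}

\begin{proof}
In a second countable space every basis contains a countable basis, and so $X$ has a
basis $U_1,U_2,\dots$ (with repetitions allowed) of open sets with small boundary. Put
\[
N=\bigcup_{n=1}^\infty\partial U_n
\qquad\text{and}\qquad
f=\sum_{n=1}^\infty 3^{-n}1_{U_n}.
\]
Then $N$ is small, and $0<f\le\frac12$ because the sets $U_n$ cover $X$. Each
indicator function $1_{U_n}$ is lower semicontinuous on $X$ and continuous at every
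point of $X\setminus N$. Both properties pass to $f$ by uniform convergence.

If $x\neq x'$, then some $U_n$ contains exactly one of these two points, and for the
least such $n$ we have
\[
|f(x)-f(x')|\ge 3^{-n}-\sum_{k>n}3^{-k}=\tfrac12\cdot3^{-n}>0 .
\]
Hence $f$ is injective.
\end{proof}

\section{Partial transversals and the proof of Theorem~\ref{T-main}}\label{S-proof}

\begin{lemma}\label{L-transversal}
Let $G\curvearrowright Z$ be an action with no finite orbits, and let $D\subseteq Z$
be a Borel set meeting each orbit in at most one point. Then $D$ is small.
\end{lemma}

\begin{proof}
Enumerate $G$ as $s_1,s_2,\dots$ and consider the Borel sets
\[
D_n=\{z\in D: s_nz\neq s_kz\text{ for all }k<n\}.
\]
The sets $s_nD_n$ are pairwise disjoint. Indeed, if $s_nz=s_kz'$ with $k<n$,
$z\in D_n$, and $z'\in D_k$, then $z$ and $z'$ are points of $D$ in the same orbit, so
that $z=z'$, contradicting $z\in D_n$. Thus for every $\mu\in\sM_G(Z)$ we have
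\[
\int_Z\sum_{n=1}^\infty 1_{D_n}\,d\mu
=\sum_{n=1}^\infty\mu(D_n)
=\sum_{n=1}^\infty\mu(s_nD_n)\le1 .
\]
At each $z\in D$ the integrand counts the distinct points in the sequence
$s_1z,s_2z,\dots$, and so it equals $|Gz|=\infty$. Therefore $\mu(D)=0$.
\end{proof}

Recall that $G\times H$ acts on $X\times Y$ by $(s,t)(x,y)=(sx,ty)$.

\begin{proof}[Proof of Theorem~\ref{T-main}]
(1)$\Rightarrow$(2). Take $f$ and $N$ as in Lemma~\ref{L-coding}. Given an action
$H\curvearrowright Y$, a point $(x_0,y_0)\in X\times Y$, and a neighbourhood $W$ of
this point, we must find an open set $O$ with small boundary such that
$(x_0,y_0)\in O\subseteq W$.

Let $\rho$ be a compatible metric on $Y$. Choose an open set $U\ni x_0$ with small
boundary and an $r>0$ such that $U\times\{y\in Y:\rho(y,y_0)<r\}\subseteq W$. Define
\begin{align*}
O&=\{(x,y)\in U\times Y:\rho(y,y_0)<rf(x)\},\\
D&=\{(x,y)\in X\times Y:\rho(y,y_0)=rf(x)\}.
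\end{align*}
The function $\varphi(x,y)=rf(x)-\rho(y,y_0)$ is lower semicontinuous, and so $O$ is
open and $D$ is Borel. Since $0<f<1$, we have $(x_0,y_0)\in O\subseteq W$.

Suppose that $x\notin N\cup\partial U$ and $(x,y)\notin D$. Then $1_U$ is constant
near $x$, while $\varphi$ is continuous and nonzero at $(x,y)$ and hence has constant
sign near that point. It follows that $1_O$ is constant near $(x,y)$. This shows that
\begin{equation}\label{E-boundary}
\partial O\subseteq\big((N\cup\partial U)\times Y\big)\cup D .
\end{equation}

Now let $\mu\in\sM_{G\times H}(X\times Y)$. Its marginal on $X$ is $G$-invariant, and
so $(N\cup\partial U)\times Y$ is $\mu$-null. The measure $\mu$ is also invariant
under the action of $G$ on $X\times Y$ given by $s(x,y)=(sx,y)$. The orbits
$Gx\times\{y\}$ of this action are infinite, and each of them meets $D$ in at most one
point because $f$ is injective. Hence $\mu(D)=0$ by Lemma~\ref{L-transversal}. We
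conclude from \eqref{E-boundary} that $\mu(\partial O)=0$.

(2)$\Rightarrow$(1). Let $H$ be any countable group, acting trivially on $Y$. Taking
$Y$ to be a point shows that $G\curvearrowright X$ has the SBP. Next take $Y=[0,1]$,
and suppose that some $x\in X$ has finite orbit. By (2) there is an open set
$O\subseteq X\times[0,1]$ with small boundary which contains $(x,0)$ but not $(x,1)$.
As $\{x\}\times[0,1]$ is connected, it contains a point $(x,y)$ of $\partial O$. The
uniform probability measure on the finite set $Gx\times\{y\}$ is then
$(G\times H)$-invariant and gives $\partial O$ positive measure, which is impossible.

Finally, a finite orbit is a closed invariant set, and so a minimal action on an
infinite space has no finite orbits. This gives the last assertion of the theorem.
\end{proof}

\begin{remark}
Compactness was used only to know that $X$ is second countable. With the SBP defined
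in the same way, Theorem~\ref{T-main} therefore also holds for continuous actions of
countable groups on separable metrizable spaces.
\end{remark}

\end{document}
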